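\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\setlist[enumerate]{label=\textup{(\arabic*)}}

\def\bar{\overline}
\def\Stab{\operatorname{Stab}}
\def\Fixl{\operatorname{Fix}^l}
\def\Fixr{\operatorname{Fix}^r}
\def\Aut{\operatorname{Aut}}
\def\SL{\operatorname{SL}}
\def\F{\mathbb F}

\title{Definable envelopes in skew braces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study when a nilpotent or soluble sub-brace of a stable skew brace lies in a definable one of the same class. In a superstable skew brace this holds up to finite index, and it holds outright for connected sub-braces. In a stable skew brace it holds for a class of soluble sub-braces which includes the right nilpotent ones and the left nilpotent ones of class~$2$. Two counterexamples, of left class $3$ and derived length $2$, show that these results are sharp. For annihilator nilpotency, stability can be weakened to NIP.
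\end{abstract}

\noindent{\it Mathematics Subject Classification (2020)}: 03C45, 16T25

\noindent{\it Keywords}: skew brace; stable theory; superstable theory; NIP; definable envelope

\section{Introduction}

A set-theoretic solution of the Yang--Baxter equation is a bijection $r$ of a set $X\times X$ which satisfies the braid relation on $X^3$. Drinfeld \cite{Dr} proposed the study of these solutions. The non-degenerate ones are governed by the braces of Rump \cite{Ru} and the skew braces of Guarnieri and Vendramin \cite{GV}, and properties of a solution are reflected in the nilpotency properties of the associated skew brace \cite{CSV}.

The model theory of skew braces was initiated by Ferrara, Invitti, Trombetti and Wagner \cite{FITW}, who continued it in finite Morley rank in \cite{FITW2}. In a stable group, a nilpotent or soluble subgroup has a definable \emph{envelope}, that is, a definable supergroup of the same class or derived length \cite{Po,Wa97}. Theorems 5.4 and 5.10 of \cite{FITW} provide such envelopes for annihilator, socle and right nilpotent sub-braces of a stable skew brace. For weakly soluble and for left nilpotent sub-braces, Theorems 4.7 and 5.16 of that paper give only type-definable ones. Behind this gap lies a problem raised in \cite[Remark 3.3]{FITW}: can a sub-brace be enlarged to a \emph{small} definable sub-brace? Type-definable groups and rings in a stable theory are intersections of definable ones \cite{Po,Mi}, so one might expect this to be always possible.

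Our purpose is to settle these questions. We prove the following.
\begin{enumerate}
\item In a stable skew brace, a \emph{boundedly soluble} sub-brace has definable envelopes inside any definable additive supergroup. They preserve all its nilpotency classes and its derived length at once (Corollary \ref{c:bounded}). This covers the right nilpotent sub-braces, so it contains the envelope theorems of \cite{FITW}. It also covers the left nilpotent sub-braces of class $2$ and the soluble two-sided ones.
\item In a superstable skew brace, the additive and multiplicative hulls of an \emph{arbitrary} sub-brace coincide, and small definable envelopes exist up to finite index (Theorems \ref{t:hull} and \ref{t:super}). In particular, connected left nilpotent or weakly soluble sub-braces have definable envelopes of the same class or length.
\item There is a superstable brace with a sub-brace $C$, left nilpotent of class $3$ and soluble of derived length $2$, which lies in no definable weakly soluble sub-brace. There is also a stable skew brace with a connected such $C$ (Theorems \ref{t:ex1} and \ref{t:ex2}). So left class $2$ in (1) is optimal, and neither superstability nor connectedness can be dropped from the last assertion of (2).
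\item In a sufficiently saturated NIP skew brace, annihilator nilpotent sub-braces have definable envelopes of the same class. Socle nilpotent and right nilpotent ones need not (Theorem \ref{t:nip} and Proposition \ref{p:padic}).
\end{enumerate}
We do not know whether the two hulls of an arbitrary sub-brace coincide in every stable skew brace.

The paper is arranged as follows. Section \ref{s:prelim} fixes the terminology and lists the facts we quote. Sections \ref{s:stable} and \ref{s:super} treat stable and superstable skew braces. Section \ref{s:counter} contains the counterexamples. It also exhibits a sub-brace of index $4$ containing no non-zero ideal, which answers a question from \cite[Section 6.2]{FITW} and \cite[Question 3.6]{CPV}. Section \ref{s:nip} deals with NIP.

\section{Preliminaries}\label{s:prelim}
\subsection{Skew braces}

A \emph{skew brace} is a set $B$ with two group laws $+$ and $\circ$ for which every map $\lambda_a:x\mapsto -a+a\circ x$ is additive. Then $\lambda$ is an action of $(B,\circ)$ on $(B,+)$ by automorphisms. We call $B$ a \emph{brace} if $+$ is commutative, and \emph{trivial} if the two laws agree. A \emph{sub-brace} is a subset which is a subgroup for both laws. We write
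$$a\ast x=\lambda_a(x)-x,\qquad \alpha_a(x)=a+x-a,\qquad \tau_a(x)=a\circ x\circ a^{-1}.$$
The \emph{inner maps} of a sub-brace $C$ are the $\alpha_c$, $\lambda_c$ and $\tau_c$ with $c\in C$. Since $\lambda_b\alpha_a=\alpha_{\lambda_b(a)}\lambda_b$, the maps $\alpha_a\lambda_b$ with $a,b\in C$ form a group.

We say that $C$ \emph{normalises} a sub-brace $J$ if its inner maps preserve $J$. In that case $c\circ J=c+J=J+c=J\circ c$ for all $c\in C$, so $C\ast J$ and $J\ast C$ are contained in $J$. An \emph{ideal} of $C$ is a sub-brace of $C$ normalised by $C$. An additive subgroup of $C$ is a \emph{left ideal} if it is preserved by the $\lambda_c$, and a \emph{strong} one if it is also preserved by the $\alpha_c$.

Consider the following conditions on additive subgroups $X_0=\{0\},X_1,\dots,X_k=C$ of $C$, each required for all $i<k$:
$$\begin{array}{ll}
\text{(L)}\quad C\ast X_{i+1}\subseteq X_i,\qquad&\text{(R)}\quad X_{i+1}\ast C\subseteq X_i,\\[2pt]
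\text{(Z)}\quad [X_{i+1},C]_+\subseteq X_i,&\text{(S)}\quad X_{i+1}\ast X_{i+1}\subseteq X_i.
\end{array}$$
Then $C$ is \emph{left}, \emph{right}, \emph{socle} or \emph{annihilator nilpotent} of class at most $k$ if there is such a sequence satisfying, respectively, (L); (R); (R) and (Z); or (L), (R) and (Z). It is \emph{weakly soluble} of derived length at most $k$ if there is one satisfying (S). For fixed $k$, we call each of these five classes of skew braces \emph{standard}. They are closed under sub-braces, and their members are weakly soluble.

These definitions agree with those of \cite{FITW}. Using the usual descending series, one may always take $X_i$ to be an ideal of the sub-brace $X_{i+1}$. One may moreover take it to be a left ideal of $C$ in the first case, and an ideal of $C$ in the next three. We put $C^1=C$ and $C^{n+1}=\langle C\ast C^n\rangle_+$, so left class at most $k$ means $C^{k+1}=\{0\}$. Finally, $C$ is \emph{soluble} if it has a finite series of ideals with trivial factors.

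For an additive subgroup $L$ of $B$, let $N^+(L)$ be its additive normaliser and $\Stab(L)=\{g:\lambda_g(L)=L\}$. The multiplicative group $\Stab(L)$ acts by automorphisms on $N^+(L)/L$, and $g\ast h\in L$ says that $g$ fixes $h+L$. Let $G$ be a multiplicative and $H$ an additive subgroup, and let $X\subseteq\Stab(L)$ and $Y\subseteq N^+(L)$. Then
$$\Fixl_G(Y/L)=\{g\in G\cap\Stab(L):g\ast Y\subseteq L\},\qquad
\Fixr_H(X/L)=\{h\in H\cap N^+(L):X\ast h\subseteq L\}$$
are a multiplicative and an additive subgroup, respectively. The second part of the next lemma is \cite[Lemma 4.5]{FITW}.

\begin{lem}\label{l:basic} Let $B$ be a skew brace.
\begin{enumerate}
\item If $L$ is an additive subgroup, then $L\cap\Stab(L)$ is a multiplicative subgroup.
\item Let $J$ be a sub-brace, $G\le\Stab(J)$ a multiplicative and $H\le N^+(J)$ an additive subgroup, with $J\subseteq G\cap H$ and $G\ast H\subseteq J$. Then $T=G\cap H$ is a sub-brace, $J$ is an ideal of $T$, and $T/J$ is trivial.
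\end{enumerate}
\end{lem}
\begin{proof}
For (1), use $a\circ b=a+\lambda_a(b)$ and $a^{-1}=-\lambda_a^{-1}(a)$.

For (2), let $a,b\in T$. As $a\ast b\in J$, we have $a+b+J=a\circ b+J=a\circ b\circ J$, and this coset lies in both $H$ and $G$. Likewise $a^{-1}\ast a\in J$ gives $-a+J=a^{-1}+J=a^{-1}\circ J\subseteq T$. So $T$ is a sub-brace, and the rest follows from $T\ast T\subseteq J$.
\end{proof}

\subsection{Model theory}

Definable means definable with parameters. We refer to \cite{Po,Wa97} for stable groups and to \cite{Si} for NIP. Stability, superstability and NIP pass to interpretable structures.

\begin{fact}[\cite{BS}]\label{f:icc}
For every uniformly definable family of subgroups of an NIP group there is $n$ such that each finite intersection of members equals the intersection of at most $n$ of those members. In a stable group the same holds for arbitrary intersections, which are therefore definable.
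\end{fact}

Let $C$ be a sub-brace of a stable skew brace $B$. Its \emph{hulls} $\bar C^+$ and $\bar C^\circ$ are the intersections of all definable additive, respectively multiplicative, subgroups containing $C$. They are computed in a sufficiently saturated elementary extension, and by Fact \ref{f:icc} they are type-definable over $C$. If $\bar C^+=\bar C^\circ$, we write $\bar C$ for this sub-brace, and compactness gives:
\begin{itemize}
\item[$(\dagger)$] for every definable multiplicative subgroup $G\supseteq C$ of $B$ there is a definable additive subgroup $L$ of $B$ with $C\subseteq L\subseteq G$.
\end{itemize}
We call $C$ \emph{connected} if no definable additive subgroup meets it in a proper subgroup of finite index.

\begin{fact}[{\cite[Theorem 4.7]{FITW}}]\label{f:wsol}
If $C$ is a weakly soluble sub-brace of a stable skew brace, then $\bar C^+=\bar C^\circ$, and $\bar C$ is weakly soluble.
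\end{fact}

\begin{fact}[{\cite{Wa90}; see \cite[Fact 3.6]{FITW}}]\label{f:finsat}
If $H$ is any subgroup of a stable group, the generic types of its hull are finitely satisfiable in $H$.
\end{fact}

\begin{fact}[\cite{Po,Wa97}]\label{f:super}
A superstable group has no infinite descending chain of definable subgroups, each of infinite index in its predecessor. The generic types of a type-definable subgroup are its types of maximal Lascar rank $U$.
\end{fact}

\section{Stable skew braces}\label{s:stable}
\subsection{Preserving the class}

We first show that a sufficiently small envelope automatically has the right class.

\begin{prop}\label{p:open}
Let $B$ be a stable skew brace and $C$ a sub-brace in a standard class $\mathfrak X$. There is a definable additive subgroup $H\supseteq C$ such that every sub-brace contained in $H$ belongs to $\mathfrak X$.
\end{prop}
\begin{proof}
Take a series $(X_i)_{i\le k}$ of sub-braces witnessing $C\in\mathfrak X$, with the invariance properties listed in Section \ref{s:prelim}. Starting from $L_0=\{0\}$, we construct definable additive subgroups $L_{i+1}\supseteq X_{i+1}$ and $H_i\supseteq C$ such that the conditions defining $\mathfrak X$ hold with $(L_i,L_{i+1},H_i)$ in place of $(X_i,X_{i+1},C)$. Given $L_i$, we may treat the conditions one at a time and intersect the resulting groups.

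Each of (L), (R) and (S) has the form $X\ast Y\subseteq X_i$ with $X,Y\in\{C,X_{i+1}\}$. Here $X_i$ is invariant under the group generated by the $\lambda_x$ for $x\in X$ and the $\alpha_y$ for $y\in Y$. Let $L$ be the intersection of the images of $L_i$ under this group. Its elements have the form $\alpha_a\lambda_b$, so $L$ is definable by Fact \ref{f:icc}. Moreover $X_i\subseteq L$, $X\subseteq\Stab(L)$ and $Y\subseteq N^+(L)$. The groups
$$G=\Fixl_B(Y/L)\supseteq X\qquad\text{and}\qquad Y'=\Fixr_B(G/L)\supseteq Y$$
are definable. As $X$ is weakly soluble, Fact \ref{f:wsol} and $(\dagger)$ yield a definable additive subgroup $X'$ with $X\subseteq X'\subseteq G$. Then $X'\ast Y'\subseteq L_i$, as required.

For (Z), let $L$ be the intersection of the additive $C$-conjugates of $L_i$. Let $X'$ be the centraliser of $C$ modulo $L$ in $N^+(L)$, and $Y'$ the centraliser of $X'$ modulo $L$. These are definable, contain $X_{i+1}$ and $C$ respectively, and satisfy $[X',Y']_+\subseteq L_i$.

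Now put $H=L_k\cap\bigcap_{i<k}H_i$. If $D\subseteq H$ is a sub-brace, the groups $D\cap L_i$ witness $D\in\mathfrak X$.
\end{proof}

\subsection{Bounded solubility}

Let $\{0\}=I_0\le\dots\le I_k=C$ be a series of ideals of $C$ with trivial factors. Each factor is a group, on which the inner maps of $C$ induce automorphisms. We call the series \emph{bounded} if there is $n$ such that, on each factor, every product of inner maps acts as a product of at most $n$ inner maps. We call $C$ \emph{boundedly soluble} if it has a bounded series.

\begin{lem}\label{l:examples}
A skew brace $C$ is boundedly soluble in each of the following cases:
\begin{enumerate}
\item $C$ is right nilpotent;
\item $C$ is left nilpotent of class at most $2$;
\item $C$ is soluble and two-sided, that is, $(a+b)\circ c=a\circ c-c+b\circ c$ for all $a,b,c\in C$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\tau_c(x)\ast c=0$, then $\tau_c(x)+c=\tau_c(x)\circ c=c+\lambda_c(x)$, so
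\begin{equation}\label{e:tau}\tau_c(x)=\alpha_c\lambda_c(x).\end{equation}
Hence, if $I_{j+1}\ast C\subseteq I_j$, every product of inner maps acts on $I_{j+1}/I_j$ as some $\alpha_a\lambda_b$. This proves (1). The same conclusion holds for a factor on which all $\tau_c$ act trivially.

For (2), the ideal $I=C^2$ is fixed pointwise by every $\lambda_a$, so it is trivial. Let $x\in C$ and $y\in I$. Applying $\lambda_a$ to $-x+y+x\in I$ shows that $a\ast x$ commutes additively with $y$. Therefore
$$\lambda_b\lambda_a(x)=a\ast x+b\ast x+x$$
is symmetric in $a$ and $b$, and $C$ acts on itself via $\lambda$ as an abelian group. So $N=\{x\in I:x\ast C=\{0\}\}$ is a normal multiplicative subgroup containing $[C,I]_\circ$. It is an additive subgroup because $I$ is trivial. It is fixed pointwise by every $\lambda_c$, and so it is additively normal by \eqref{e:tau}. Thus $\{0\}\le N\le I\le C$ is a series of ideals with trivial factors. By the first paragraph it is bounded.

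In case (3) each $\tau_c$ is an automorphism of the skew brace $C$. It therefore normalises the group of all $\alpha_a\lambda_b$, and every product of inner maps has the form $\alpha_a\lambda_b\tau_c$ on $C$.
\end{proof}

In nilpotent type, left class $2$ implies right nilpotency \cite{BKP}. In general it does not: take $(C,+)=S_3$ and $(a+b)\circ y=a+y+b$, where $a$ lies in a fixed subgroup of order $2$ and $b\in A_3$.

\begin{theo}\label{t:bounded}
Let $B$ be a stable skew brace, $C$ a sub-brace with a bounded series $(I_j)_{j\le k}$, and $H\supseteq C$ a definable additive subgroup. Then there are definable sub-braces
$$\{0\}=J_0\le J_1\le\dots\le J_k=D\subseteq H$$
such that $I_j\le J_j$, each $J_j$ is an ideal of $D$, and each $J_{j+1}/J_j$ is trivial.
\end{theo}
\begin{proof}
Along with the $J_j$ we construct decreasing chains of definable multiplicative subgroups $G_j$ and additive subgroups $H_j$, starting with $G_0=B$ and $H_0=H$, such that
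\begin{itemize}
\item $C$ normalises $J_j$, and $C\cup J_j\subseteq G_j\cap H_j$;
\item $G_j$ stabilises $J_j$ and normalises it multiplicatively, and $H_j\le N^+(J_j)$.
\end{itemize}
Suppose this is done up to $j$, and write $J=J_j$ and $I=I_{j+1}$. The groups
$$G'=\Fixl_{G_j}(I/J)\qquad\text{and}\qquad H'=\Fixr_{H_j}(G'/J)$$
are definable. Both contain $I\cup J$, since $I\ast I\subseteq I_j\subseteq J$ and $J\ast I\subseteq J$. By Lemma \ref{l:basic}, $T=G'\cap H'$ is a sub-brace and $\Gamma=T/J$ is trivial. So $\Gamma$ is simply a group, and its subgroups correspond to the sub-braces between $J$ and $T$. Let $\tilde I$ be the image of $I$ in $\Gamma$. We need a definable subgroup of $\Gamma$ containing $\tilde I$ whose preimage is normalised by $C$.

An inner map $\varphi$ of $C$ is an automorphism of one of the two groups of $B$, and it preserves $J$. It therefore induces a homomorphism from the subgroup $(T\cap\varphi^{-1}(T))/J$ of $\Gamma$ to $\Gamma$. Composing these partial maps, we attach to each word $w$ in the inner maps a homomorphism from a subgroup of $\Gamma$ to $\Gamma$. Its domain contains $\tilde I$, and $w(\tilde I)=\tilde I$. For words of bounded length these homomorphisms are uniformly definable.

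Let $n$ be the bound of the series. For each word $w$ of length at most $n+1$, choose a word $w'$ of length at most $n$ acting in the same way on $I/I_j$, and hence on $\tilde I$. Put
\begin{align*}
\Delta&=\{x\in\Gamma: w(x)\text{ and }w'(x)\text{ are defined and equal whenever }|w|\le n+1\},\\
\Delta'&=\{x\in\Gamma: u(x)\text{ is defined and lies in }\Delta\text{ whenever }|u|\le n\},
\end{align*}
where $u$ may be the empty word. Both sets are subgroups containing $\tilde I$, and two applications of Fact \ref{f:icc} show that they are definable.

Let $x\in\Delta'$, let $\varphi$ be an inner map, and let $|u|\le n$. The word $w=u\varphi$ has length at most $n+1$. Since $x\in\Delta$, the element $u(\varphi(x))$ is defined and equal to $w'(x)$. Since $x\in\Delta'$, it lies in $\Delta$. Thus $\varphi(x)\in\Delta'$.

The inner maps are closed under inverses, so $C$ normalises the preimage $J_{j+1}$ of $\Delta'$ in $T$. Let $G_{j+1}$ consist of the elements of $G_j$ which stabilise $J_{j+1}$ and normalise it multiplicatively, and let $H_{j+1}=H_j\cap N^+(J_{j+1})$. This completes the induction. Finally, $D=J_k$ lies in $G_k\cap H_k$, so it normalises every $J_j$.
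\end{proof}

\begin{cor}\label{c:bounded}
Let $C$ be a boundedly soluble sub-brace of a stable skew brace. Then $\bar C$ is an intersection of definable soluble sub-braces, each of which lies in every standard class containing $C$. In particular, a left nilpotent sub-brace of class $2$ is contained in a definable one of class $2$.
\end{cor}
\begin{proof}
For each of the five properties which $C$ has, apply Proposition \ref{p:open} with the least possible $k$, and intersect the groups obtained. Then apply Theorem \ref{t:bounded} to all definable additive subgroups between $C$ and this intersection. The last assertion follows from Lemma \ref{l:examples}.
\end{proof}

\section{Superstable skew braces}\label{s:super}

In the next two theorems $C$ need not be soluble in any sense.

\begin{theo}\label{t:hull}
If $C$ is any sub-brace of a superstable skew brace $B$, then $\bar C^+=\bar C^\circ$.
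\end{theo}
\begin{proof}
Put $A=\bar C^+$ and $M=\bar C^\circ$. By Fact \ref{f:icc}, $A$ is the intersection of the definable additive subgroups $L\supseteq C$ stabilised by $C$. For any such $L$, Lemma \ref{l:basic} gives $M\subseteq L\cap\Stab(L)$. Hence $M\subseteq A$ and $M\circ A\subseteq A$.

By Fact \ref{f:finsat}, an element of $A$ which is generic over $B$ belongs to every $B$-definable set containing $C$, and so to $M$. Now let $a\in A$, and let $m\in A$ be generic over $B\cup\{a\}$. Then $m\in M$, so $m\circ a\in A$. Moreover
$$U(m\circ a/Ba)=U(m/Ba)=U(A).$$
Thus $m\circ a$ is generic in $A$ too, and lies in $M$. It follows that $a\in M$.
\end{proof}

\begin{theo}\label{t:super}
Let $B$ be a superstable skew brace, $C$ any sub-brace, and $H\supseteq C$ a definable additive subgroup. There is a definable sub-brace $D\subseteq H$ such that $C\cap D$ is a strong left ideal of finite index in $C$. If $C$ is connected, then $C\le D$; in that case $\bar C$ is an intersection of definable sub-braces.
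\end{theo}
\begin{proof}
By Fact \ref{f:super} we may shrink $H$ so that every definable additive subgroup between $C$ and $H$ has finite index in $H$. Replacing $H$ by $\bigcap_{c\in C}\lambda_c(H)$, we may also assume that $S=\Stab(H)$ contains $C$.

By Theorem \ref{t:hull} and $(\dagger)$ there is a definable additive subgroup $L$ with $C\subseteq L\subseteq H\cap S$. It has finite index in $H$. The maps $\alpha_h\lambda_s$ with $h\in H$ and $s\in S$ form a group of automorphisms of $H$. Put
$$D=\bigcap_{h\in H,\ s\in S}\alpha_h\lambda_s(L).$$
By Fact \ref{f:icc} this is a finite intersection, so $D$ is definable and has finite index in $H$. Since $D\subseteq L\subseteq S\subseteq\Stab(D)$, Lemma \ref{l:basic} shows that $D$ is a sub-brace. As $C\subseteq H\cap S$, the subgroup $C\cap D$ is a strong left ideal of finite index in $C$. The assertions for connected $C$ follow at once.
\end{proof}

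Combining this with Proposition \ref{p:open}, we obtain:

\begin{cor}\label{c:super}
Let $B$ be a superstable skew brace and $C$ a sub-brace in a standard class $\mathfrak X$. Then some strong left ideal of finite index in $C$ is contained in a definable sub-brace belonging to $\mathfrak X$. If $C$ is connected, the same holds for $C$ itself.
\end{cor}

\section{Counterexamples}\label{s:counter}
\subsection{A brace of left class three}

The idea is to let two involutions, $\lambda_e$ and $\tau_e$, generate an infinite dihedral group on a trivial ideal. Let $K$ be a field of characteristic $2$, $F$ a $K$-vector space, and $\psi:F\to F$ an additive map. Give $E=F\times F\times K$ the componentwise addition. For $a=(x,y,t)$ and $a'=(x',y',t')$, put $\eta(a)=y+tx$ and $z=\psi(\eta(a))$, and define
$$a\circ a'=\big(x+x'+t'z,\ \ y+y'+tx'+t'x+t'(t+t')z,\ \ t+t'\big).$$
Let $V=F\times F\times\{0\}$ and $e=(0,0,1)$.

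\begin{lem}\label{l:E}
$E$ is a brace with $E^4=\{0\}$, its multiplicative exponent divides $4$, and $\eta:(E,\circ)\to(F,+)$ is a homomorphism. The set $V$ is a trivial ideal with trivial quotient. Moreover,
\begin{equation}\label{e:shift}
(0,y,0)\ast e=(\psi(y),\psi(y),0)\qquad\text{and}\qquad e\ast(x,y,0)=(0,x,0).
\end{equation}
\end{lem}
\begin{proof}
Expanding in characteristic $2$ gives $\eta(a\circ a')=\eta(a)+\eta(a')$. So in the coordinates $(x,\eta,t)$ the multiplication reads
$$(x,\eta,t)\circ(x',\eta',t')=\big(x+x'+t'\psi(\eta),\ \eta+\eta',\ t+t'\big).$$
Since $t'\psi(\eta)$ is biadditive, this is a group law, of exponent dividing $4$. In the original coordinates,
$$a\ast a'=\big(t'z,\ \ tx'+t'x+(tt'+t'^2)z,\ \ 0\big).$$
This is additive in $a'$, so $E$ is a brace. The formula gives \eqref{e:shift} and $V\ast V=\{0\}$. It also gives $E^2\subseteq V$, then $E^3\subseteq\{0\}\times F\times\{0\}$, and then $E^4=\{0\}$. Finally, $V$ is the kernel of the homomorphism $a\mapsto t$ onto the trivial brace $K$.
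\end{proof}

By \eqref{e:shift}, if $D$ is an ideal of $E$ or a sub-brace containing $e$, then the subgroup $\{y:(0,y,0)\in D\}$ of $F$ is $\psi$-invariant.

\begin{cor}
There is an infinite brace with a sub-brace of additive and multiplicative index $4$ which contains no non-zero ideal.
\end{cor}
\begin{proof}
Take $K=\F_2$ and $F=\F_2^{\mathbb N}$, with the shift $\psi(y)_i=y_{i+1}$. Then $A=\{(x,y,0):y_0=0\}$ is a sub-brace of index $2$ in $V$, and so of index $4$ in $E$. Let $I\subseteq A$ be an ideal of $E$. The group $\{y:(0,y,0)\in I\}$ is shift-invariant and its elements satisfy $y_0=0$, so it is zero. If $(x,y,0)\in I$, then $(0,x,0)\in I$ by \eqref{e:shift}. Hence $x=0$, and then $y=0$.
\end{proof}

\subsection{Sub-braces without envelopes}

Suppose that we are also given:
\begin{enumerate}[label=\textup{(\alph*)}]
\item an additive map $\epsilon:F\to K$ such that $(\psi,\epsilon):F\to F\times K$ is bijective;
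\item a skew brace $P\ne\{0\}$ with $P^2=P$, and a homomorphism $\theta:(K,+)\to\Aut(P,+,\circ)$;
\item a brace $P_0\le P$ with $P_0^3=\{0\}$, such that $P_0\cup\theta_1(P_0)$ generates $P$.
\end{enumerate}
Put $F_0=F$ and $F_{n+1}=\ker\epsilon\cap\psi^{-1}(F_n)$. This is a decreasing chain of subgroups, and $\psi(F_{n+1})=F_n$ by (a). Its intersection $W$ is $\psi$-invariant and contained in $\ker\epsilon$. Fix a subfield $K_0$ of $K$ with $K_0W\subseteq W$.

Let $B$ be the semidirect product of $P$ and $E$, with additive group $P\times E$ and
$$(q,a)\circ(q',a')=\big(q\circ\theta_{\epsilon\eta(a)}(q'),\ a\circ a'\big).$$
This is a group law because $\epsilon\eta$ is a multiplicative homomorphism. The maps $\lambda_{(q,a)}=(\lambda_q\theta_{\epsilon\eta(a)},\lambda_a)$ are additive, so $B$ is a skew brace. We view $P$ and $E$ as sub-braces of $B$.

The set $E_0=W\times W\times K_0$ is closed under both laws, so it is a sub-brace of $E$. Since $\epsilon\eta$ vanishes on $E_0$, the set
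$$C=P_0\times E_0$$
is a sub-brace of $B$, and it is the direct product of the braces $P_0$ and $E_0$. Thus $C^4=\{0\}$, and $P_0^2\times(E_0\cap V)$ is a trivial ideal of $C$ with trivial quotient.

\begin{lem}\label{l:noenv}
Suppose that $K$, the vector space $F$, and $\psi,\epsilon,P,\theta$ are definable in an $\aleph_1$-saturated structure. Then every definable sub-brace $D\supseteq C$ of $B$ contains $P$ and $V$. In particular, $D$ is not weakly soluble.
\end{lem}
\begin{proof}
The subgroup $Y=\{y:(0,y,0)\in D\}$ is definable and contains $\bigcap_nF_n$. By saturation it contains some $F_n$. It is $\psi$-invariant because $e\in D$, so $Y\supseteq\psi^n(F_n)=F$. As $\psi$ is surjective, \eqref{e:shift} now gives $V\subseteq D$.

Choose $y$ with $\epsilon(y)=1$, and let $b=(0,y,0)\in D$. Then $\lambda_b$ acts on $P$ as $\theta_1$. So $D$ contains $P_0\cup\theta_1(P_0)$, and hence $P$. Since $P^2=P\neq\{0\}$, neither $P$ nor $D$ is weakly soluble.
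\end{proof}

When $B$ is stable, this lemma and Corollary \ref{c:bounded} show that the left class of $C$ is exactly $3$ and its derived length exactly $2$.

For the first example we need a finite brace. We use an asymmetric product in the sense of \cite{CCS}, of the kind used in \cite{BCJO} to build simple braces.

\begin{lem}\label{l:Q}
There is a brace $Q$ of order $72$ with $Q^2=Q$, whose additive Sylow subgroups $Q_2$ and $Q_3$ are sub-braces of left class at most $2$.
\end{lem}
\begin{proof}
Let $S=\F_2\times\F_3$ act on $T=\F_4\times\F_3$ by $(i,j)(u,v)=(\omega^ju,(-1)^iv)$, where $\omega$ generates $\F_4^\times$. The map
$$\beta:T\times T\to S,\qquad\beta\big((u,v),(u',v')\big)=(u^2u'+uu'^2,\ vv')$$
is symmetric, biadditive and $S$-invariant. On $Q=T\times S$ put
$$(t,s)+(t',s')=(t+t',\ s+s'+\beta(t,t')),\qquad(t,s)\circ(t',s')=(t+st',\ s+s').$$
Then $\lambda_{(t,s)}(t',s')=(st',\,s'-\beta(t,st'))$. This map is additive by the invariance of $\beta$, so $Q$ is a brace.

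The elements $(t,0)\ast(t',0)=(0,-\beta(t,t'))$ generate $\{0\}\times S$. The first coordinates $st'-t'$ of the elements $(0,s)\ast(t',0)$ generate $T$. Hence $Q^2=Q$.

For $p=2,3$ we have $Q_p=T_p\times S_p$, and $S_p$ acts trivially on $T_p$. So $Q_p$ is a sub-brace with $Q_p^2\subseteq\{0\}\times S$. All maps $\lambda_a$ fix $\{0\}\times S$ pointwise, whence $Q_p^3=\{0\}$.
\end{proof}

\begin{theo}\label{t:ex1}
There is a superstable brace $B$ which is not weakly soluble and has a sub-brace $C$, left nilpotent of class $3$ and soluble of derived length $2$, such that the only definable sub-brace containing $C$ is $B$.
\end{theo}
\begin{proof}
Regard $\Omega=\F_2^{\mathbb N}$ as a module over the free algebra $\F_2\langle\psi,\pi\rangle$, where $\psi$ is the shift and $\pi(y)=(y_0,0,0,\dots)$. We claim that $\Omega$ is superstable. A module is superstable if and only if it has no infinite descending chain of pp-definable subgroups, each of infinite index in its predecessor \cite[Theorem 3.1]{Pr}. So it suffices to show that each pp-definable subgroup of $\Omega$ is finite or of finite index.

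Such a subgroup is the projection to the first coordinate of $\ker\Phi$, for some matrix $\Phi$ over the algebra. Let $\Phi_0$ arise from $\Phi$ by deleting all monomials involving $\pi$. Then $\Phi-\Phi_0$ has finite image. So $\ker\Phi$ and $\ker\Phi_0$ are commensurable, and so are their projections. By the Smith normal form over $\F_2[\psi]$, the projection of $\ker\Phi_0$ is a finite intersection of groups $\{y:f(\psi)y\in g(\psi)\Omega\}$. A non-zero polynomial in the shift is surjective with finite kernel, so each of these groups is finite or equal to $\Omega$. This proves the claim.

Let $F$ be an $\aleph_1$-saturated elementary extension of $\Omega$. Take $K=K_0=\F_2$, identified with $\pi(F)$, and $\epsilon=\pi$. Then (a) holds, because it holds in $\Omega$. With $Q$ as in Lemma \ref{l:Q}, let $P=Q\times Q$ and $P_0=Q_2\times Q_3$, and let $\theta_1$ exchange the two factors of $P$. Then (b) and (c) hold.

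The resulting $B$ is a brace. It is interpretable in $F$, and hence superstable. By Lemma \ref{l:noenv}, a definable sub-brace containing $C$ contains $P$, $V$ and $e$. It therefore equals $B$, and $B$ is not weakly soluble.
\end{proof}

In this example $\bar C$ is weakly soluble by Fact \ref{f:wsol}. So it is a proper type-definable sub-brace which lies in no proper definable one. The next example shows that without superstability, passing to a subgroup of finite index does not help.

\begin{theo}\label{t:ex2}
There is a stable skew brace with a connected sub-brace $C$, left nilpotent of class $3$ and soluble of derived length $2$, which is contained in no definable weakly soluble sub-brace.
\end{theo}
\begin{proof}
Let $F=K$ be an $\aleph_1$-saturated separably closed field of characteristic $2$ with $[F:F^2]=2$. It is stable \cite{Wo}. Fix $u\notin F^2$, and define $\psi$ and $\epsilon$ by
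$$y=\psi(y)^2+u\,\epsilon(y)^2.$$
Then (a) holds and $F_n=F^{2^n}$. So $W$ is an infinite subfield, and we take $K_0=W$.

Let $(P,+)=\SL_2(F)$ and $g\circ h=h+g$. Then $g\ast h=-g+h+g-h$, so $P^2=P$ because $\SL_2(F)$ is perfect. Let $\theta_t$ be conjugation by $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$, and let $P_0$ be the upper unitriangular group, which is a trivial brace. The groups $P_0$ and $\theta_1(P_0)$ are the unipotent radicals of two distinct Borel subgroups, so they generate $P$. Thus (b) and (c) hold. The skew brace $B$ is definable in $F$, hence stable, and Lemma \ref{l:noenv} applies.

It remains to see that $C$ is connected. Additively $C\cong F\times W^3$, and each factor is embedded by a definable additive map $F\to B$. So let $k\in\{F,W\}$, and let $L$ be a definable additive subgroup of $F$ meeting $k$ in a subgroup of finite index. By Fact \ref{f:icc}, $\bigcap_{s\in k^\times}sL$ is a finite intersection. It therefore meets the infinite field $k$ in an ideal of finite index, and so $k\subseteq L$.
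\end{proof}

\section{NIP skew braces}\label{s:nip}

Shelah \cite{Sh} and de Aldama \cite{dA} obtained envelopes for abelian and for nilpotent subgroups of NIP groups. The next lemma is a form of their compactness argument. We call a set \emph{small} if the ambient structure is $\kappa$-saturated for some uncountable $\kappa$ greater than its cardinality.

\begin{lem}\label{l:nip}
In an NIP structure, let $G_1$ and $G_2$ be definable groups, and $\rho\subseteq G_1\times G_2$ a definable relation all of whose fibres $\rho(\cdot,y)$ and $\rho(x,\cdot)$ are subgroups. Let $X$ and $Y$ be small non-empty sets with $X\times Y\subseteq\rho$. Then there are definable subgroups $X'\supseteq X$ and $Y'\supseteq Y$, both intersections of fibres, with $X'\times Y'\subseteq\rho$.
\end{lem}
\begin{proof}
Take $n$ from Fact \ref{f:icc} for the family of the $\rho(\cdot,y)$. The following conditions on $y_1,\dots,y_n\in G_2$ are finitely satisfiable in $Y$:
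$$X\subseteq\bigcap_{i\le n}\rho(\cdot,y_i)\subseteq\rho(\cdot,y)\qquad\text{for all }y\in Y.$$
Realise them by saturation, and put $X'=\bigcap_{i\le n}\rho(\cdot,y_i)$ and $Y'=\bigcap_{x\in X'}\rho(x,\cdot)$.
\end{proof}

\begin{theo}\label{t:nip}
In an NIP skew brace $B$, every small annihilator nilpotent sub-brace $C$ is contained in a definable annihilator nilpotent sub-brace of the same class.
\end{theo}
\begin{proof}
Let $(X_i)_{i\le k}$ be a series of ideals of $C$ satisfying (L), (R) and (Z). We construct an increasing chain of definable sub-braces $J_i\supseteq X_i$ normalised by $C$. We also construct decreasing chains of definable multiplicative subgroups $G_i$ and additive subgroups $H_i$, containing $C\cup J_i$, such that
\begin{equation}\label{e:central}
G_{i+1}\ast J_{i+1},\quad J_{i+1}\ast H_{i+1},\quad[J_{i+1},H_{i+1}]_+\ \subseteq\ J_i.
\end{equation}
Start with $J_0=\{0\}$ and $G_0=H_0=B$. Given stage $i$, put $J=J_i$ and $X=X_{i+1}$, and let
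$$G=G_i\cap\Stab(J),\qquad H=\Fixr_{H_i}(J/J).$$
These groups are definable and contain $C\cup J$. Consider the relations $g\ast h\in J$ on $G\times H$ and $[h,h']_+\in J$ on $H\times H$. All their fibres are subgroups containing $J$. Three applications of Lemma \ref{l:nip} give definable subgroups $G^1,G^2$ of $G$ and $H^1,\dots,H^4$ of $H$, all containing $J$, with
$$G^1\ast H^1,\quad G^2\ast H^2,\quad[H^3,H^4]_+\ \subseteq\ J,$$
where $G^1,H^2,H^3$ contain $X$ and $H^1,G^2,H^4$ contain $C$. Put
$$G_{i+1}=G^2,\qquad H_{i+1}=H^1\cap H^4,\qquad J_{i+1}=(G^1\cap G^2)\cap(H^1\cap H^2\cap H^3\cap H^4).$$
By Lemma \ref{l:basic}, $J_{i+1}$ is a sub-brace. It contains $X\cup J$, and \eqref{e:central} holds.

By \eqref{e:central}, $J_{i+1}$ is invariant under $\lambda_c$ and $\alpha_c$ for $c\in C$. For $x\in J_{i+1}$ we also have
$$x\circ c=x+x\ast c+c\in J_{i+1}+c=c\circ J_{i+1}.$$
So $C$ normalises $J_{i+1}$, and the induction goes through.

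Finally, $D=J_k$ contains $C$ and lies in $G_k\cap H_k$. By \eqref{e:central}, the series $(J_i)$ of $D$ satisfies (L), (R) and (Z).
\end{proof}

\begin{prop}\label{p:padic}
There is an NIP brace $B$ with a countable socle nilpotent sub-brace $C$ of class $2$ such that, in every elementary extension of $B$, no definable sub-brace containing $C$ is right nilpotent of class at most $2$.
\end{prop}
\begin{proof}
Let $F$ be an elementary extension of $\mathbb Q_p$, with valuation ring $\mathcal O$, containing an element $w\ne0$ of valuation greater than every integer. It is NIP \cite[Appendix A]{Si}. An infinite definable subset of $\mathbb Q_p$ has non-empty interior \cite{Ma}. So a non-zero definable additive subgroup $U$ of $\mathbb Q_p$ is open, and if $pU=U$ it is the whole field. This last statement transfers to all elementary extensions.

Make $R=F\times F\times F/\mathcal O$ into a nilpotent ring by
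$$(x,y,z)(x',y',z')=(0,0,xy'+\mathcal O).$$
The group $F^\times$ acts on $R$ by the ring automorphisms $s\cdot(x,y,z)=(sx,s^{-1}y,z)$. Let $B$ be the semidirect product of the brace $(R,\ r\circ r'=r+r'+rr')$ and the trivial brace $F^\times$. It is interpretable in $F$, and
$$(r,s)\ast(r',s')=\big(s\cdot r'-r'+r(s\cdot r'),\ 1\big).$$
Put $N=\mathbb Qw\times\mathbb Qw\times\{0\}$ and $C=N\times p^{\mathbb Z}$. As $NN=\{0\}$ in $R$, the set $C$ is a sub-brace with $C\ast C\subseteq N$ and $N\ast C=\{0\}$. So it is socle nilpotent of class $2$.

Let $D\supseteq C$ be a definable sub-brace of an elementary extension of $B$. Enlarging that extension, we may assume that it is built in the same way from some $F'\succeq F$. The groups $\{x:(x,0,0)\in D\}$ and $\{y:(0,y,0)\in D\}$ are definable, non-zero, and invariant under multiplication by $p^{\pm1}$. Hence both equal $F'$. For $c=(0,p)\in C$ and suitable $x,y\in F'$ we obtain
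$$\big(c\ast(x,0,0)\big)\ast(0,y,0)=\big(0,0,(p-1)xy+\mathcal O\big)\ne0.\qedhere$$
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{dA} R. de Aldama, Definable nilpotent and soluble envelopes in groups without the independence property, \emph{Math. Log. Q.} 59 (2013), 201--205.
\bibitem{BCJO} D. Bachiller, F. Ced\'o, E. Jespers, J. Okni\'nski, Asymmetric product of left braces and simplicity; new solutions of the Yang--Baxter equation, \emph{Commun. Contemp. Math.} 21 (2019).
\bibitem{BS} J. Baldwin, J. Saxl, Logical stability in group theory, \emph{J. Austral. Math. Soc.} 21 (1976), 267--276.
\bibitem{BKP} A. Ballester-Bolinches, L. A. Kurdachenko, V. P\'erez-Calabuig, On left nilpotent skew braces of class 2, arXiv:2505.07115.
\bibitem{CPV} R. Cascella, S. Properzi, A. Van Antwerpen, Finiteness conditions on skew braces and solutions of the Yang--Baxter equation, arXiv:2603.06177.
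\bibitem{CCS} F. Catino, I. Colazzo, P. Stefanelli, Regular subgroups of the affine group and asymmetric product of radical braces, \emph{J. Algebra} 455 (2016), 164--182.
\bibitem{CSV} F. Ced\'o, A. Smoktunowicz, L. Vendramin, Skew left braces of nilpotent type, \emph{Proc. London Math. Soc.} 118 (2019), 1367--1392.
\bibitem{Dr} V. G. Drinfeld, On some unsolved problems in quantum group theory, in \emph{Quantum Groups}, Lecture Notes in Math. 1510, Springer, 1992, 1--8.
\bibitem{FITW} M. Ferrara, M. Invitti, M. Trombetti, F. O. Wagner, Skew braces from a model-theoretic point of view 1, arXiv:2508.17951.
\bibitem{FITW2} M. Ferrara, M. Invitti, M. Trombetti, F. O. Wagner, Bisoluble and binilpotent skew braces of finite Morley rank, arXiv:2609.27999.
\bibitem{GV} L. Guarnieri, L. Vendramin, Skew braces and the Yang--Baxter equation, \emph{Math. Comp.} 86 (2017), 2519--2534.
\bibitem{Ma} A. Macintyre, On definable subsets of $p$-adic fields, \emph{J. Symbolic Logic} 41 (1976), 605--610.
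\bibitem{Mi} C. Milliet, On enveloping type-definable structures, \emph{J. Symbolic Logic} 76 (2011), 1023--1034.
\bibitem{Po} B. Poizat, \emph{Stable Groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.
\bibitem{Pr} M. Prest, \emph{Model Theory and Modules}, London Math. Soc. Lecture Note Ser. 130, Cambridge Univ. Press, 1988.
\bibitem{Ru} W. Rump, Braces, radical rings, and the quantum Yang--Baxter equation, \emph{J. Algebra} 307 (2007), 153--170.
\bibitem{Sh} S. Shelah, Dependent first order theories, continued, \emph{Israel J. Math.} 173 (2009), 1--60.
\bibitem{Si} P. Simon, \emph{A Guide to NIP Theories}, Lecture Notes in Logic 44, Cambridge Univ. Press, 2015.
\bibitem{Wa90} F. O. Wagner, Subgroups of stable groups, \emph{J. Symbolic Logic} 55 (1990), 151--156.
\bibitem{Wa97} F. O. Wagner, \emph{Stable Groups}, London Math. Soc. Lecture Note Ser. 240, Cambridge Univ. Press, 1997.
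\bibitem{Wo} C. Wood, Notes on the stability of separably closed fields, \emph{J. Symbolic Logic} 44 (1979), 412--416.
\end{thebibliography}

\end{document}
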